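\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\cal H}}
\newcommand{\I}{{\cal I}}
\newcommand{\N}{{\cal N}}
\newcommand{\D}{{\cal D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1}~\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\em Proof.}~}{\hfill$\square$\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent{\bf #1}~}{\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The Zero Mode Gauge Problem of the\\[2mm] $SU(n)$ WZNW Model for All $n$}
\end{center}
\begin{center}
Claude\\
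Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
The chiral zero modes of the $SU(n)$ WZNW model at height $h=k+n$ act in a
Fock space $\F$ with an invariant bilinear form. We show that for $q^h=-1$
the space $\F$ is the sum of all dual Weyl modules of $U_q(sl_n)$. Its
quotient by the kernel of the form is finite dimensional and completely
reducible, and is supported on two adjacent alcoves and their common wall.
The gauge invariant part of the associated two dimensional state space has
dimension $\binom{h}{n-1}+\binom{h-1}{n-1}$. The generalized cohomology of
one BRS charge on it is the physical space, of dimension $\binom{h-1}{n-1}$.
Such a construction was known only for $n=2$. Two of its features change for
$n\ge3$: the order of nilpotency depends on the sector, and the $h$-th powers
of the zero modes no longer generate an ideal of finite codimension. We also
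prove the diagonality conjecture of Hadjiivanov and Furlan in $\F$ and
disprove their proposed basis of spread restricted Young diagrams.
\end{abstract}

\section*{Introduction}

Canonical quantization of the Wess--Zumino--Novikov--Witten (WZNW) model
\cite{W,G} splits the group valued field into two chiral factors. The
ambiguity of this splitting turns into a {\em quantum group gauge symmetry}.
For $SU(n)$ the gauge degrees of freedom are carried by two commuting
$n\times n$ matrices of {\em zero modes}, $a$ and $\bar a$ \cite{AF,HIOPT}.
Their state space is much larger than the space spanned by the
$\binom{h-1}{n-1}$ sectors of the unitary model at level $k=h-n$. The
{\em finite dimensional gauge problem} of Dubois-Violette, Furlan,
Hadjiivanov, Isaev, Pyatov and Todorov \cite{Gauge} asks for a procedure of
Becchi--Rouet--Stora (BRS) type that leads from the former space to the latter.

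The answer is known for $n=2$ \cite{FHT,DT,DT2,Gauge}. One divides the chiral
Fock space by the ideal $\I_h$ generated by the $h$-th powers of the zero
modes. The resulting two dimensional ($2D$) space has a gauge invariant
subspace $\HH_I$ of dimension $2h-1$, on which a charge $B$ acts with $B^h=0$.
The physical space is the sum of the generalized cohomologies
$\Ker B^m/\im B^{h-m}$. The case $n>2$ was posed as an open problem in
\cite{DT} and \cite{Gauge}.

Later work has dealt with parts of this problem. For generic $q$ the Fock
space contains each finite dimensional irreducible representation of
$U_q(sl_n)$ once \cite{FHIOPT}; the same paper computes inner products for
$n=2,3$ and discusses their kernel at a root of unity (see also the review
\cite{Rev}). Hadjiivanov and Furlan \cite{HF1} studied the $2D$ operators
$Q^i_j=\sum_\al a^i_\al\otimes\bar a^\al_j$ and conjectured that every
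monomial containing an off-diagonal $Q^i_j$ annihilates the vacuum. In
\cite{HF2} they proposed a finite basis of ``spread restricted'' Young
diagrams for the space generated from the vacuum, leaving one vanishing
statement unproved. We know of no earlier determination of the
non-degenerate chiral space, of $\HH_I$, or of a BRS cohomology for $n\ge3$.

The present paper solves the gauge problem for all $h\ge n\ge2$. Section 1
recalls the quantum matrix algebra and computes the constants that govern its
generic Fock space. Section 2 passes to the root of unity and determines the
quotient by the null vectors (Theorem 2.2). It also shows that, contrary to
statements in \cite{HIOPT,Gauge,FHIOPT}, the quotient by $\I_h$ is infinite
dimensional for $n\ge3$. Section 3 treats the two conjectures just mentioned
and constructs $\HH_I$. Section 4 contains the main result, the cohomological
construction of the physical space (Theorem 4.2), together with a variant
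that isolates each sector. Section 5 lists what remains open.

\section{The quantum matrix algebra and its generic Fock space}

Fix integers $h\ge n\ge2$ and put $k=h-n$, $q=e^{i\pi/h}$. (Everything below
holds for $q=e^{-i\pi/h}$ as well.) We approach $q$ along
$z=\exp(i\pi/h+t)$, working over $\OO=\CC[[t]]$ and its field of fractions
$\KK$. The number $[m]=(z^m-z^{-m})/(z-z^{-1})$ is a unit of $\OO$ unless $h$
divides $m$, and it has a simple zero at $t=0$ if $m$ is a non-zero multiple
of $h$. We write $x\sim y$ when $x$ and $y$ differ by a unit of $\OO$. After
setting $t=0$ we keep the notation $[m]$.

Let $V$ be the defining module of $U=U_z(sl_n)$. Its basis vectors $e_\al$
have weights $v_\al$, and $E_ae_{a+1}=e_a$, $F_ae_a=e_{a+1}$. The coproduct is
\begin{equation}
\Delta(E_a)=E_a\otimes z^{H_a}+1\otimes E_a,\qquad
\Delta(F_a)=F_a\otimes1+z^{-H_a}\otimes F_a .
\end{equation}
A {\em shifted weight} $p=\lambda+\rho$ has components $p_i$ with zero sum.
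We put $p_{ij}=p_i-p_j$ and call $p$ {\em dominant} if all $p_{i\,i+1}$ are
positive integers. In that case $V_p$ denotes the irreducible module of
highest weight $\lambda$. The shift $p\to p+v_i$ adds a box to the $i$-th row
of the Young diagram.

The {\em quantum matrix algebra} $\A$ \cite{HIOPT} has generators $a^i_\al$
and commuting generators $z^{\pm p_i}$, with $\prod_iz^{p_i}=1$ and
$z^{p_i}a^j_\al=a^j_\al z^{p_i+\delta_{ij}-1/n}$. As in \cite{HF1,HF2}, the
exchange relations are taken without denominators. With
$\epsilon_{\al\bt}={\rm sign}(\al-\bt)$ they read
\begin{gather}
a^i_\al a^j_\al=a^j_\al a^i_\al,\qquad
a^i_\al a^i_\bt=z^{\epsilon_{\al\bt}}a^i_\bt a^i_\al,\label{aa1}\\
[p_{ij}-1]\,a^j_\al a^i_\bt=[p_{ij}]\,a^i_\bt a^j_\al
-z^{\epsilon_{\bt\al}p_{ij}}a^i_\al a^j_\bt\qquad(i\ne j,\ \al\ne\bt).
\label{aa2}
\end{gather}
They are supplemented by the determinant condition
\begin{equation}\label{det}
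\sum\varepsilon_{i_1\dots i_n}a^{i_1}_{\al_1}\cdots a^{i_n}_{\al_n}
=\D(p)\,{\cal E}_{\al_1\dots\al_n},\qquad \D(p)=\prod_{i<j}[p_{ij}].
\end{equation}
Here $\varepsilon$ and ${\cal E}$ are the ordinary and the quantum
antisymmetric tensors, with $\varepsilon_{n\dots1}=1$ and
${\cal E}_{n\dots1}=z^{-n(n-1)/4}$. Our starting point is the following known
result.

\begin{stm}{Theorem 1.1}{\rm(\cite{FHIOPT}, Section 3.1)}~When $z$ is not a
root of unity, $\A$ acts on $\F_\KK=\bigoplus_pV_p$, the sum over all dominant
$p$. The vacuum $\vac\in V_\rho$ is cyclic, $z^{p_i}$ acts on $V_p$ as the
corresponding number, and
\[
a^i:\ V\otimes V_p\to V_{p+v_i},\qquad e_\al\otimes x\mapsto a^i_\al x,
\]
is a $U$-intertwiner, equal to zero if $p+v_i$ is not dominant.
\end{stm}

The next lemma determines these intertwiners. It shows in particular that the
representation is defined over the field generated by the rational powers of
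$z$, so that it may be carried over from $\CC$ to $\KK$.

\begin{stm}{Lemma 1.2}Put $c_i(p)=\prod_{j<i}[p_{ji}-1]$. There are highest
weight vectors $u_p\in V_p$, with $u_\rho=\vac$, such that
\begin{equation}\label{hw}
a^i_\al u_p=0\quad(\al<i),\qquad a^i_iu_p=z^{(1-i)/2}c_i(p)\,u_{p+v_i}.
\end{equation}
\end{stm}

\begin{pf}
Let $u\in V_p$ be a highest weight vector. Comparison of weights shows that
$a^i_\al u=0$ for $\al<i$ and that $a^i_iu$ lies in the highest weight space.
Eqs. (\ref{aa2}) and (\ref{det}) therefore give
\[
[p_{ij}-1]\,a^j_ja^i_iu=[p_{ij}]\,a^i_ia^j_ju\quad(i<j),\qquad
a^n_n\cdots a^1_1u=z^{-n(n-1)/4}\D(p)\,u .
\]
We have $c_i(p)\ne0$ exactly when $p+v_i$ is dominant. In that case define
$\tau_i$ by $a^i_iu=z^{(1-i)/2}c_i(p)\tau_iu$. The two identities become
$\tau_i\tau_j=\tau_j\tau_i$, whenever both sides are defined, and
$\tau_n\cdots\tau_1=1$.

Any two standard tableaux of the same shape are connected by admissible
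transpositions of consecutive entries. Hence a product of $\tau$'s applied to
$\vac$ depends only on the resulting Young diagram, and it is unchanged when
a column of length $n$ is added. It is non-zero, since the diagram can be
completed to a rectangle with $n$ rows. We take this vector as $u_p$.
\end{pf}

The {\em transposition} $E_a'=F_az^{H_a-1}$, $F_a'=z^{1-H_a}E_a$,
$(z^{H_a})'=z^{H_a}$ is an antiinvolution of $U$ which preserves the
coproduct. Each $V_p$ has a unique symmetric bilinear form with
$(Xx,y)=(x,X'y)$ and $(u_p,u_p)=1$, and products of these forms have the same
invariance property. The basis $e_\al$ is orthonormal. The transpose of a map
with respect to these forms is denoted by $\top$.

Let $p$ and $p+v_i$ be dominant. By (\ref{hw}),
\begin{equation}\label{w}
(a^i)^\top u_{p+v_i}=z^{(1-i)/2}c_i(p)\,w_i ,
\end{equation}
where $w_i=e_i\otimes u_p+\sum_{\al<i}e_\al\otimes x_\al$ is a highest weight
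vector of $V\otimes V_p$. Its square is a quantum Clebsch--Gordan coefficient
of a familiar kind (cf. \cite{P}); we derive it in our normalization.

\begin{stm}{Proposition 1.3}On $V_{p+v_j}$ one has
\begin{equation}\label{r}
a^i(a^j)^\top=\delta_{ij}\,r_i(p),\qquad
r_i(p)=\prod_{l<i}[p_{li}][p_{li}-1].
\end{equation}
Moreover $(w_i,w_i)=z^{i-1}\prod_{l<i}[p_{li}]/[p_{li}-1]$.
\end{stm}

\begin{pf}
By Schur's lemma the first equation holds with the scalar
$r_i(p)=z^{1-i}c_i(p)^2(w_i,w_i)$. This scalar is non-zero, because
$V\otimes V_p$ is a multiplicity free orthogonal sum. The vectors $x_\al$ lie
in $U_z(sl_i)u_p$, so $r_i(p)$ depends only on $p_{12},\dots,p_{i-1\,i}$.
Clearly $r_1=1$.

Define a symmetric operator $T$ on $V\otimes V$ by
$T(e_\al\otimes e_\al)=z^{-1}e_\al\otimes e_\al$ and, for $\al<\bt$,
\[
T(e_\bt\otimes e_\al)=e_\al\otimes e_\bt,\qquad
T(e_\al\otimes e_\bt)=e_\bt\otimes e_\al-(z-z^{-1})\,e_\al\otimes e_\bt .
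\]
For $i\ne j$, Eqs. (\ref{aa1}) and (\ref{aa2}) say that
$[p_{ij}]\,a^ia^jT=[p_{ij}-1]\,a^ja^i+z^{-p_{ij}}a^ia^j$ on
$V\otimes V\otimes V_p$. If $p+v_i$ and $p+v_j$ are dominant, we deduce
\[
a^ia^j\,T\,(a^ja^i)^\top=\frac{[p_{ij}-1]}{[p_{ij}]}\,r_i(p)\,r_j(p+v_i).
\]
Transposing the left hand side interchanges $i$ and $j$, so the right hand
side is symmetric in $i$ and $j$. For $j<i$ we have $r_j(p+v_i)=r_j(p)$, and
the symmetry becomes
\[
r_i(p+v_j)=r_i(p)\,[p_{ji}+1]/[p_{ji}-1].
\]
The product in (\ref{r}) obeys the same recursion. All admissible values of
$p_{12},\dots,p_{i-1\,i}$ are reached by such steps from
$\lambda=v_1+\dots+v_{i-1}$, so it remains to check this one weight.

In that case $U_z(sl_i)u_p$ has the orthonormal basis $f_i=u_p$,
$f_\al=F_\al f_{\al+1}$ ($\al<i$), and
$w_i=\sum_{\al\le i}(-z)^{i-\al}e_\al\otimes f_\al$. Thus
$(w_i,w_i)=z^{i-1}[i]$ and $r_i(p)=[i]!\,[i-1]!$, as required.
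\end{pf}

The {\em invariant bilinear form} on $\F_\KK$ makes different $V_p$
orthogonal, and on $V_p$ it is
\begin{equation}\label{form}
\langle x,y\rangle=\N(p)\,(x,y),\qquad
\N(p)=\prod_{i<j}\frac{[p_{ij}-1]!}{[j-i-1]!}.
\end{equation}
Let $b_i^\al$ be the transpose of $a^i_\al$ for this form. The map
$b_i=\sum_\al e_\al\otimes b_i^\al$ from $V_{p+v_i}$ to $V\otimes V_p$ is
\begin{equation}\label{b}
b_i=\frac{\N(p+v_i)}{\N(p)}\,(a^i)^\top
=\frac{\prod_{j>i}[p_{ij}]}{c_i(p)}\,(a^i)^\top .
\end{equation}
Proposition 1.3 then gives, on $V_{p+v_j}$,
\begin{equation}\label{ab}
\sum_\al a^i_\al b_j^\al=\delta_{ij}\,s_i(p),\qquad
s_i(p)=\prod_{l<i}[p_{li}]\prod_{l>i}[p_{il}].
\end{equation}

\begin{rmk}{Remark 1.1}This is the form of Theorem 3.2 in \cite{Gauge}. There
the transpose of $a^i_\al$ is $\tilde a_i^\al/\D_i(p)$, where $\tilde a$ is the
matrix of quantum cofactors and $\D_i=\D/s_i$. The cofactors satisfy
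$\sum_i\tilde a_i^\al a^i_\bt=\D(p)\delta^\al_\bt$. By (\ref{ab}) the operators
$\D_ib_i^\al$ satisfy the same equation, and its solution is unique because
$\bigoplus_ia^i$ maps $V\otimes V_p$ isomorphically onto
$\bigoplus_iV_{p+v_i}$.
\end{rmk}

\section{The Fock space for $q^h=-1$ and its finite dimensional quotient}

Let $U_\OO$ be generated over $\OO$ by the divided powers $E_a^m/[m]!$,
$F_a^m/[m]!$ and by the Cartan elements $z^\mu$, $\mu$ an integral weight. It
is stable under the coproduct and the transposition. The {\em Weyl lattice}
$W_p=U_\OO u_p$ is contained in its dual
\[
W_p^\vee=\{x\in V_p:\ (x,W_p)\subset\OO\}.
\]
Their reductions modulo $t$ are the Weyl module and the dual Weyl module. The
lattice $V_\OO=\sum_\al\OO e_\al$ is self-dual. We shall use three standard
facts.

\smallskip\noindent
(A) The quantum trace of the monodromy matrix \cite{FRT} provides a central
element $C\in U_\OO$ which multiplies a highest weight vector of shifted
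weight $p$ by $\sum_jz^{2p_j}$. The same is true in quotient modules.

\smallskip\noindent
(B) The submodule of $W_p\otimes W_{p'}$ generated by $u_p\otimes u_{p'}$ is
spanned by a part of the canonical basis (\cite{L}, Chapter 27). It is
therefore a direct summand as an $\OO$-module.

\smallskip\noindent
(C) Jantzen's sum formula holds at every root of unity \cite{JM,AK}:
\begin{equation}\label{J}
{\rm ch}\,(W_p^\vee/W_p)=\sum_{i<j}\ \sum_{0<mh<p_{ij}}
\chi\bigl(p-(p_{ij}-mh)(v_i-v_j)\bigr).
\end{equation}
On the left, weight spaces are counted by their lengths over $\OO$. On the
right, $\chi(p)$ is the Weyl character of shifted weight $p$; it vanishes when
two components of $p$ coincide.

\begin{stm}{Proposition 2.1}The lattice $\F_\OO=\bigoplus_pW_p^\vee$ is stable
under all $a^i_\al$ and $b_i^\al$. It is spanned over $\OO$ by the monomials in
the $a^i_\al$ applied to the vacuum. The form $\langle\ ,\ \rangle$ takes
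values in $\OO$ on it.
\end{stm}

\begin{pf}
For stability we separate the components of a tensor product by a central
element, as is customary in the theory of translation functors. Let
$\gamma_j$ be the value of $C$ on the shifted weight $p+v_j$. Then
\[
\gamma_i-\gamma_j=z^{-2/n}(z^2-1)(z^{2p_i}-z^{2p_j})\sim[p_{ij}].
\]
Assume that $p$ and $p+v_i$ are dominant.

The vector $e_i\otimes u_p$ has components only in the $V_{p+v_j}$ with
$j\le i$, and its component in $V_{p+v_i}$ is $w_i/(w_i,w_i)$. By
Proposition 1.3 and (\ref{w}),
\[
\prod_{j<i}(C-\gamma_j)\,(e_i\otimes u_p)\sim
\prod_{j<i}[p_{ji}]\,\frac{w_i}{(w_i,w_i)}\sim(a^i)^\top u_{p+v_i}.
\]
The left hand side belongs to $V_\OO\otimes W_p$. Hence $(a^i)^\top$ maps
$W_{p+v_i}$ into $V_\OO\otimes W_p$. By duality $a^i$ maps
$V_\OO\otimes W_p^\vee$ into $W_{p+v_i}^\vee$.

Next put $M_j=\sum_{\al\le j}U_\OO(e_\al\otimes u_p)$, so that
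$M_n=V_\OO\otimes W_p$. The vector $e_j\otimes u_p$ is of highest weight modulo
$M_{j-1}$, whence $(C-\gamma_j)M_j\subset M_{j-1}$. Thus
$\prod_{j>i}(C-\gamma_j)M_n\subset M_i$. We apply $a^i$ and use (\ref{hw}) to
obtain
\[
\prod_{j>i}[p_{ij}]\ a^i(V_\OO\otimes W_p)\subset c_i(p)\,W_{p+v_i}.
\]
By (\ref{b}), the dual of this inclusion is
$b_iW_{p+v_i}^\vee\subset V_\OO\otimes W_p^\vee$.

We prove the spanning property by induction on $p_{1n}$. For $p\ne\rho$ let
$\ell$ be the least index with $p_{\ell\,\ell+1}>1$, and put
$p'=p-v_1-\dots-v_\ell$. Then $p'$ is dominant and $u_{p'}$ is
$U_z(sl_\ell)$ invariant. Eq. (\ref{hw}) gives
\[
a^\ell_\ell\cdots a^1_1u_{p'}\sim\prod_{j<i\le\ell}[i-j]\ u_p\sim u_p .
\]
Consider the highest weight vector $\xi=(a^\ell\cdots a^1)^\top u_p$ of
$V^{\otimes\ell}\otimes V_{p'}$. For reasons of weight, its components in the
last factor lie in $U_z(sl_\ell)u_{p'}=\KK u_{p'}$. Hence
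$\xi=\eta\otimes u_{p'}$, where $\eta$ is a multiple of the quantum
antisymmetrization of $e_\ell\otimes\dots\otimes e_1$. The last displayed
formula shows that the multiple is a unit.

The lattice $U_\OO\eta$ is an $\OO$-direct summand of $V_\OO^{\otimes\ell}$,
since each of its weight spaces is spanned by a tensor with a unit coefficient.
By (B), the image of $W_p$ under $(a^\ell\cdots a^1)^\top$ is then an
$\OO$-direct summand of $V_\OO^{\otimes\ell}\otimes W_{p'}$. Dually,
$a^\ell\cdots a^1$ maps $V_\OO^{\otimes\ell}\otimes W_{p'}^\vee$ onto
$W_p^\vee$. This completes the induction.

Finally, $\langle a\cdots a\vac,y\rangle$ is the vacuum component of
$b\cdots b\,y$, which lies in $\OO$ for $y\in\F_\OO$.
\end{pf}

The {\em Fock space at the root of unity} is
\begin{equation}
\F=\F_\OO/t\F_\OO=\bigoplus_p\F(p).
\end{equation}
By Proposition 2.1 it is the specialization of the span of all monomials in
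the zero modes applied to the vacuum, and $\F(p)$ is the dual Weyl module. From now on $\A$ and
$U_q$ denote the algebras at $z=q$, the latter being generated by
$E_a,F_a,q^{\pm H_a}$. The kernel ${\cal R}$ of the bilinear form on $\F$ is
stable under $a$, $b$ and $U_q$. We set
\begin{equation}
\LL=\F/{\cal R}=\bigoplus_p\LL(p).
\end{equation}

Let $P$ be the set of {\em physical} weights, that is, the dominant $p$ with
$p_{1n}<h$. Let $P_0$ be the {\em wall}, consisting of the dominant $p$ with
$p_{1n}=h$. The reflection in the wall is
\begin{equation}
p\mapsto\tilde p=(p_n+h,\,p_2,\dots,p_{n-1},\,p_1-h).
\end{equation}
We write $\tilde P$ for the image of $P$ and put
$\Sigma=P\cup P_0\cup\tilde P$. For $n=2$ this is the interval $0<p_{12}<2h$.
For $n\ge3$,
\begin{equation}\label{Sigma}
\Sigma=\{p\ \mbox{dominant}:\ p_{1\,n-1}<h,\ p_{2n}<h\}.
\end{equation}
Indeed, when $p_{1n}>h$ the two inequalities say exactly that $\tilde p$ is
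dominant, and $\tilde p_{1n}=2h-p_{1n}<h$. On $\Sigma$ we have $p_{1n}<2h$,
while all other $p_{ij}$ with $i<j$ lie strictly between $0$ and $h$.

\begin{stm}{Theorem 2.2}For $p\in P\cup P_0$ the modules $\F(p)$ are
irreducible and pairwise inequivalent under $U_q$, and
\begin{equation}
\LL(p)\simeq\begin{cases}
\F(p)&\mbox{for }p\in P\cup P_0,\\
\F(\tilde p)&\mbox{for }p\in\tilde P,\\
0&\mbox{for }p\notin\Sigma .
\end{cases}
\end{equation}
In particular $\LL$ is finite dimensional and completely reducible under $U_q$.
\end{stm}

\begin{pf}
Let $p_{1n}\le h$. The sum (\ref{J}) is empty and $\N(p)$ is a unit. Thus
$W_p=W_p^\vee$ and the form is non-degenerate on $\F(p)$, which is therefore
irreducible under the algebra with divided powers. The eigenvalues of each
$H_a$ on $\F(p)$ are bounded in absolute value by $p_{1n}-n+1\le h-1$. Hence
the divided powers of order $\ge h$ act as zero and the $q^{H_a}$ distinguish
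the weights. The first assertion follows.

Let $p\in\tilde P$. Then $\N(p)\sim t$, and (\ref{J}) has the single term
$\chi(\tilde p)$, which is the character of the irreducible module
$\F(\tilde p)$. Consequently $W_p^\vee/W_p$ has one composition factor and is
isomorphic to $\F(\tilde p)$. A vector $x\in W_p^\vee$ becomes null modulo $t$
if and only if $(x,W_p^\vee)\subset\OO$, that is, $x\in W_p$. This gives
$\LL(p)\simeq\F(\tilde p)$.

Now let $p\notin\Sigma$ be dominant, with $p-v_i\in\Sigma$ for some $i$. For
$n\ge3$ this means $\max(p_{1\,n-1},p_{2n})=h$, and for $n=2$ it means
$p_{12}=2h$. In both cases $h<p_{1n}\le2h$ and all other $p_{ij}$ are at most
$h$. The sum (\ref{J}) again reduces to $\chi(\tilde p)$, but this time two
components of $\tilde p$ coincide. Hence $W_p=W_p^\vee$. As $\N(p)$ is
divisible by $[h]$, the form vanishes on $\F(p)$, so $\LL(p)=0$.

Since $\LL$ is spanned by monomials applied to the vacuum, and each such
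monomial vanishes at the first step that leaves $\Sigma$, we conclude that
$\LL(p)=0$ for every $p\notin\Sigma$.
\end{pf}

\begin{rmk}{Remark 2.1}The pairing of $p$ with $\tilde p$ was expected in
\cite{Gauge} on the basis of singular vectors of the current algebra. No
further quotient of $\LL$ is compatible with the transposition, since every
non-zero vector of $\LL(p)$ is mapped to a non-zero multiple of the vacuum by
some monomial in the $b$'s.

The sum of the dimensions of the polynomial irreducible $gl_n$ modules with at
most $k$ columns is
$\beta_k=\prod_{1\le i\le j\le n}(k+i+j-1)/(i+j-1)$ (\cite{M}, Section I.5).
Removing the diagrams with $n$ rows, we obtain
\begin{equation}
\dim\LL=(\beta_{k+1}-\beta_k)+(\beta_k-\beta_{k-1})=\beta_{k+1}-\beta_{k-1}.
\end{equation}
This equals $h^2$ for $n=2$ and $h(h^4-1)/30$ for $n=3$.
\end{rmk}

We now compare ${\cal R}$ with the ideal $\I_h\subset\A$ generated by all
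$(a^i_\al)^h$ and $q^{2hp_{ij}}-1$.

\begin{stm}{Proposition 2.3}One has
$\I_h\F=\sum_\al(a^1_\al)^h\F\subset{\cal R}$, with equality for $n=2$. For
$n\ge3$ both $\F/\I_h\F$ and $\A/\I_h$ are infinite dimensional.
\end{stm}

\begin{pf}
Put $x=a^j_\al$ and $y=a^i_\bt$, where $i\ne j$ and $\al\ne\bt$. Multiply
(\ref{aa2}) by $x$, first on the left and then on the right. By (\ref{aa1})
the last terms of the two equations agree, and their difference is
\[
[p_{ij}]\,\bigl(x^2y-[2]\,xyx+yx^2\bigr)=0 .
\]
The factor $[p_{ij}]$ is invertible on $\F_\KK$. Induction then gives
$x^my=[m]\,xyx^{m-1}-[m-1]\,yx^m$ on $\F_\OO$, hence $x^hy=-yx^h$ on $\F$.
Together with (\ref{aa1}), this shows that each $(a^j_\al)^h$ commutes up to
sign with all $a^i_\bt$ on $\F$. For $j\ge2$ it annihilates the vacuum, so it
vanishes on $\F$. The operators $q^{2hp_{ij}}-1$ vanish on $\F$ too. This
proves the formula for $\I_h\F$.

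The vector $(a^1_\al)^h\vac$ has an extremal weight and therefore comes from
$W_p$, where $p=\rho+hv_1$. It is null because $[h]$ divides $\N(p)$. Thus
$\I_h\F\subset{\cal R}$. For $n=2$ the quotient $\F/\I_h\F$ is spanned by the
$h^2$ vectors $(a^1_1)^l(a^1_2)^m\vac$ with $l,m<h$, so equality holds.

Finally, $\I_h\F$ lies in the sectors with $p_{12}>h$. For $n\ge3$ there are
infinitely many dominant weights with $p_{12}\le h$, and the corresponding
$\F(p)$ survive in the cyclic module $\F/\I_h\F$.
\end{pf}

The $h$-th powers do not suffice because ordering a monomial by means of
(\ref{aa2}) requires division by $[p_{ij}-1]$, which may vanish. The space
$\LL$ coincides with the chiral space of \cite{Gauge} for $n=2$, and it is the
one we shall use for all $n$.

\section{Two dimensional zero modes. The gauge invariant subspace}

The right zero modes $\bar a^\al_j$ obey the same relations as the $a^j_\al$
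\cite{HF1}. We realize them as $\bar a^\al_j=a^j_\al$ on a second copy
$\overline\F$ of $\F$, with weights $\bar p$, and put
\begin{equation}
Q^i_j=\sum_\al a^i_\al\otimes\bar a^\al_j .
\end{equation}
We first consider these operators before the null vectors are removed. Let
$\omega_p=\sum_\nu f_\nu\otimes f^\nu$, where $f_\nu$ is a basis of $W_p$ and
$f^\nu$ is the dual basis of $W_p^\vee$. The coefficient of $u_p\otimes u_p$
in $\omega_p$ is $1$, so $\omega_p$ defines a non-zero vector of
$\F(p)\otimes\overline\F(p)$.

\begin{stm}{Proposition 3.1}(a) One has
$Q^i_j\,\omega_p=\delta_{ij}\,r_i(p)\,\omega_{p+v_i}$. Hence every monomial in
the $Q^i_j$ containing an off-diagonal factor annihilates the vacuum of
$\F\otimes\overline\F$ and of each of its quotients.

\noindent(b) In $(\F/\I_h\F)\otimes(\overline\F/\I_h\overline\F)$ the space
generated from the vacuum by the $Q^i_j$ has the basis
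$\{\omega_p:\ p_{12}\le h\}$. It is infinite dimensional for $n\ge3$.
\end{stm}

\begin{pf}
Over $\KK$ the form $(\ ,\ )$ identifies $\omega_p$ with the identity of $V_p$
and $Q^i_j\omega_p$ with $a^i(a^j)^\top$. Part (a) is thus (\ref{r}).

With $p$, $p'$ and $\ell$ as in the proof of Proposition 2.1, part (a) gives
\[
Q^\ell_\ell\cdots Q^1_1\,\omega_{p'}
=\prod_{j<i\le\ell}[i-j][i-j+1]\ \omega_p .
\]
The coefficient is non-zero since $\ell<h$, so every $\omega_p$ is generated
from the vacuum. Those with $p_{12}\le h$ survive in the quotient, by
Proposition 2.3. If $p_{12}>h$, then $\omega_p=(Q^1_1)^h\omega_{p-hv_1}$. The
summands of $Q^1_1$ commute up to $q^2$, so the $q$-binomial formula gives
$(Q^1_1)^h=\sum_\al(a^1_\al)^h\otimes(\bar a^\al_1)^h$, as in \cite{HF1}. This
operator vanishes in the quotient.
\end{pf}

\begin{rmk}{Remark 3.1}Part (a) is the diagonality conjecture of \cite{HF1}
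for the Fock space $\F$. Part (b) disproves the finite basis proposed in
\cite{HF2}. The first of the vectors that would have to vanish there is
\[
Q^1_1Q^2_2(Q^1_1)^{h-2}\,\omega_\rho=[h-1][h-2]\ \omega_{\rho+(h-1)v_1+v_2},
\]
which is non-zero for $n\ge3$. This disagrees with the checks at low levels
reported in \cite{HF2}. The vector does vanish once the kernel ${\cal R}$ is
divided out, as Theorem 3.2 will show.
\end{rmk}

The finite dimensional $2D$ state space is $\HH=\LL\otimes\overline\LL$. We
identify it with ${\rm End}\,\LL$ by
$x\otimes y\mapsto x\,\langle y,\cdot\rangle$. Then
\begin{equation}\label{QPsi}
Q^i_j\Psi=\sum_\al a^i_\al\,\Psi\,b_j^\al .
\end{equation}
The diagonal action of $U_q$ is $X\cdot\Psi=X_{(2)}\Psi S^{-1}(X_{(1)})$, where
$S$ is the antipode. It commutes with the $Q^i_j$, and its invariants are the
$U_q$ intertwiners of $\LL$. The invariant bilinear form on $\HH$ is the
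quantum trace
\begin{equation}
\langle\Psi|\Phi\rangle={\rm tr}\,(q^{-2\rho}\,\Psi'\Phi),
\end{equation}
where $\Psi'$ is the transpose of $\Psi$ and $q^{2\rho}$ multiplies a vector of
weight $\mu$ by $q^{2(\rho|\mu)}$.

The {\em gauge invariant subspace} $\HH_I$ consists of the $U_q$ invariant
vectors $\Psi\in\HH$ that satisfy
\begin{equation}\label{constr}
q^{p_{ij}}\Psi=q^{\bar p_{ij}}\Psi,\qquad Q^i_j\Psi=0\qquad(i\ne j).
\end{equation}
For $n=2$ these are the conditions imposed in \cite{Gauge}. Let $|p\rangle$ be
the projector onto $\LL(p)$, so that $|p\rangle=0$ for $p\notin\Sigma$ and
$|\rho\rangle$ is the $2D$ vacuum. Write $d_q(p)=\D(p)/\D(\rho)$ for the
quantum dimension.

\begin{stm}{Theorem 3.2}The vectors $|p\rangle$, $p\in\Sigma$, form an
orthogonal basis of $\HH_I$, and
\begin{equation}
\dim\HH_I=\binom{h}{n-1}+\binom{h-1}{n-1}.
\end{equation}
The diagonal operators act by
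\begin{equation}\label{Qp}
Q^i_i\,|p\rangle=s_i(p)\,|p+v_i\rangle .
\end{equation}
One has $\langle p|p\rangle=d_q(p)$ for $p\in P\cup P_0$; this is positive on
$P$ and zero on $P_0$.
\end{stm}

\begin{pf}
Since $0<p_{i\,i+1}<2h$ on $\Sigma$, the operators $q^{p_{ij}}$ separate the
sectors of $\LL$. The first condition in (\ref{constr}) therefore says that
$\Psi$ preserves each $\LL(p)$. By Theorem 2.2 and Schur's lemma, such a $\Psi$
is $U_q$ invariant exactly when it is a combination of the $|p\rangle$.
Eqs. (\ref{QPsi}) and (\ref{ab}) give
$Q^i_j|p\rangle=\delta_{ij}s_i(p)|p+v_i\rangle$. This proves (\ref{Qp}) and
shows that the second condition in (\ref{constr}) holds automatically.

A dominant weight is determined by the set
$\{p_{1n},\dots,p_{n-1\,n}\}$ of $n-1$ distinct positive integers. Hence
$P\cup P_0$ has $\binom{h}{n-1}$ elements, while $P$ and $\tilde P$ have
$\binom{h-1}{n-1}$ each. Finally, $\langle p|p'\rangle$ is $\delta_{pp'}$ times
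the quantum dimension of $\LL(p)$.\footnote{On $\tilde P$ this gives
$d_q(\tilde p)=-d_q(p)$, opposite in sign to the value assigned for $n=2$ in
\cite{DT,Gauge}. Nothing below depends on that sign.}
\end{pf}

The zero modes diagonalize the two monodromies, with eigenvalues proportional
to $q^{-2p_i}$ and $q^{-2\bar p_j}$. The monodromy invariance required in
\cite{Gauge} therefore reads $(q^{2(p_i-\bar p_j)}-1)\,Q^i_j\Psi=0$, and by
(\ref{Qp}) it holds on all of $\HH_I$. It follows that
\begin{equation}
{\mathfrak H}=\bigoplus_{p\in P}\CC\,|p\rangle
\end{equation}
has the three properties demanded there of the {\em physical space}. It is
$U_q$ invariant, it is monodromy invariant, and it is the complexification of
a real space of dimension $\binom{h-1}{n-1}$ on which the form is positive
definite.

We record a consequence of (\ref{Sigma}) that will be used repeatedly:
\begin{equation}\label{zeros}
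\mbox{for }p\in\Sigma:\qquad s_i(p)=0\iff i\in\{1,n\}\ \mbox{ and }\ p\in P_0 .
\end{equation}

\begin{stm}{Corollary 3.3}The subspace of $\HH$ generated from the vacuum by
the $Q^i_j$ has the basis $|p\rangle$, $p\in P\cup P_0$. Its null vectors are
spanned by the $|p\rangle$ with $p\in P_0$, and its quotient by them is
isomorphic to ${\mathfrak H}$.
\end{stm}

\begin{pf}
By (\ref{Qp}) and (\ref{zeros}), no $Q^i_i$ leads out of $P\cup P_0$. Every
weight of this set is reached from $\rho$ with non-zero coefficients by filling
its Young diagram row by row.
\end{pf}

In this quotient $Q^i_i|p\rangle\ne0$ exactly when $p+v_i\in P$, which is the
level $k$ fusion rule for the defining representation.

\section{The physical space as a generalized BRS cohomology}

An {\em $N$-differential} on a vector space $E$ is an operator $B$ with
$B^N=0$. Its generalized cohomologies \cite{DV} are
\begin{equation}
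H^{(m)}(E,B)=\Ker B^m/\im B^{N-m},\qquad 0<m<N .
\end{equation}
For $n=2$ one takes $N=h$. This choice cannot work in general.

\begin{stm}{Proposition 4.1}If $h$ and $\binom{h-1}{n-1}$ are both odd, for
instance if $n=3$ and $h\equiv3\pmod4$, then no $h$-differential on a finite
dimensional space has total cohomology of dimension $\dim{\mathfrak H}$.
\end{stm}

\begin{pf}
A Jordan block of size $l$ contributes $\min(m,l,h-m,h-l)$ to $\dim H^{(m)}$.
Hence $\dim H^{(m)}=\dim H^{(h-m)}$, as is known from \cite{DV}, and for odd
$h$ the total dimension is even.
\end{pf}

We keep a single charge, the direct analogue of the $SU(2)$ one,
\begin{equation}
B=Q^n_n,\qquad B\,|p\rangle=\prod_{j<n}[p_{jn}]\ |p+v_n\rangle ,
\end{equation}
and let the algebra determine its order. Let $\nu_j\in\{0,\dots,h-1\}$ be the
residue of $p_{jn}$ modulo $h$, for $j<n$, and put
\begin{equation}\label{N}
N(p)=h-\max_j\nu_j+\min_j\nu_j .
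\end{equation}
This is the distance between two consecutive zeros of the coefficient $s_n$ on
the line $p+{\mathbb Z}v_n$: the first zero at or after $p$, and the zero
preceding it. It depends only on the eigenvalues of the operators
$q^{2p_{jn}}$, and it equals $h$ for $n=2$. Let $\HH_I^N$ be the eigenspace of
$N(p)$ in $\HH_I$ with eigenvalue $N$.

\begin{stm}{Theorem 4.2}Let $h\ge n\ge2$.

\noindent(a) The charge $B$ preserves each $\HH_I^N$, and $B^N=0$ on it.

\noindent(b) For $0<m<N$ the classes of the vectors $|p\rangle$ with
\begin{equation}\label{labels}
p\in P,\qquad p_{n-1\,n}=m,\qquad h-p_{1n}=N-m
\end{equation}
form a basis of $H^{(m)}(\HH_I^N,B)$. Consequently
\begin{equation}\label{main}
\bigoplus_N\ \bigoplus_{m=1}^{N-1}H^{(m)}(\HH_I^N,B)\ \simeq\ {\mathfrak H}.
\end{equation}

\noindent(c) The coboundaries $\im B^{N-m}$ are exactly the null vectors of the
form $\langle B^{m-1}\Psi|B^{m-1}\Phi\rangle$ on $\Ker B^m\subset\HH_I^N$. The
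induced form on the real span of the classes in (b) is positive definite.
\end{stm}

\begin{pf}
Associate with $p\in\Sigma$ the set $S(p)=\{\nu_1,\dots,\nu_{n-1}\}$. On $P$
we have $\nu_j=p_{jn}$, and $S$ is a bijection from $P$ onto the
$(n-1)$-element subsets of $\{1,\dots,h-1\}$. On $P_0\cup\tilde P$ we have
$\nu_1=p_{1n}-h$ and $\nu_j=p_{jn}$ for $j>1$. In these variables the
inequalities defining $P_0\cup\tilde P$ become
\begin{equation}\label{nu}
0\le\nu_1<\nu_{n-1}<\dots<\nu_2\le h-1
\end{equation}
(for $n=2$, simply $0\le\nu_1\le h-1$). Thus $S$ is also a bijection from
$P_0\cup\tilde P$ onto the $(n-1)$-element subsets of $\{0,\dots,h-1\}$.

In both families $B$ translates the set $S(p)$ by $-1$, with a non-zero real
coefficient, as long as the translate fits into the same interval. Otherwise
$B|p\rangle=0$. In the first family this happens because $p+v_n$ is not
dominant, and in the second because $s_n$ vanishes on the wall. By
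(\ref{zeros}) there are no other zeros.

Fix a class of $(n-1)$-element sets modulo translation, with
$\max-\min=h-N$. It has $N$ representatives in $\{0,\dots,h-1\}$ and $N-1$
representatives in $\{1,\dots,h-1\}$. Hence $(\HH_I^N,B)$ is a direct sum of
pairs of Jordan chains, one pair for each such class. The {\em long} chain has
length $N$ and is supported on $P_0\cup\tilde P$. The {\em short} chain has
length $N-1$ and is supported on $P$. This proves (a).

Number the vectors of a chain starting from the one annihilated by $B$. In a
long chain $\Ker B^m$ and $\im B^{N-m}$ are both spanned by the first $m$
vectors. In a short chain $\Ker B^m$ is spanned by the first $m$ vectors and
$\im B^{N-m}$ by the first $m-1$. The $m$-th vector of a short chain has
$p_{n-1\,n}=\min_j\nu_j=m$ and $h-p_{1n}=h-\max_j\nu_j=N-m$. Every $p\in P$
arises in this way exactly once, which proves (b).

The form in (c) is diagonal in the basis $|p\rangle$. Among the basis vectors
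of $\Ker B^m$, only the $m$-th vector of each chain survives the action of
$B^{m-1}$, and it goes into a non-zero real multiple of the first. The first
vector of a long chain lies on the wall and is null. The first vector of a
short chain lies in $P$ and has positive square. Comparison with the
description of the coboundaries above proves (c).
\end{pf}

For $n=2$ there is one pair of chains, of lengths $h$ and $h-1$, and (b) is
Theorem 4.2 of \cite{Gauge}. For general $n$ the complex is a direct sum of
copies of that $SU(2)$ complex at various heights $N$, together with chains of
length one for $N=1$. Part (c) shows that the coboundaries are dictated by the
inner product and could have been defined without reference to (\ref{N}).

As an example take $n=3$ and $h=4$. Then $\dim\LL=34$ and $\dim\HH_I=9$. The
chains have lengths $(3,2)$ for $N=3$, $(2,1)$ for $N=2$ and $(1,0)$ for $N=1$.
The cohomology consists of $(p_{12},p_{23})=(1,1),(1,2)$ for $N=3$ and $(2,1)$
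for $N=2$. These are the three sectors of $\widehat{su}(3)_1$.

The exponents $m$ and $N-m$ in (\ref{labels}) are two of the $n$ shifted affine
Dynkin labels of $p$. Using $n$ charges, one can prescribe all the labels and
dispense with the function $N(p)$. Introduce the lowering operator
\begin{equation}
\check B=\sum_\al q^{2\al-n-1}\,b_1^\al\otimes b_1^\al .
\end{equation}
On $V_{p-v_1}$ the operator $\sum_\al z^{2\al-n-1}b_1^\al a^1_\al$ is the
partial quantum trace of $b_1a^1$, and is therefore a scalar. By (\ref{ab}),
$b_1a^1$ is $s_1(p-v_1)$ times the projector onto $V_p$. Taking the full
quantum trace, we find that the scalar is
$s_1(p-v_1)\D(p)/\D(p-v_1)=s_1(p)$. Hence
\begin{equation}\label{Bcheck}
\check B\,|p\rangle=s_1(p)\,|p-v_1\rangle .
\end{equation}
For $n=2$ we have $\check B=B$ on $\HH_I$.

\begin{stm}{Theorem 4.3}Let $m_0,\dots,m_{n-1}$ be positive integers with sum
$h$, and let
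\[
Z=\bigcap_{i=1}^{n-1}\Ker\,(Q^{i+1}_{i+1})^{m_i}\subset\HH_I .
\]
Then $Z/(Z\cap\check B^{m_0}\HH_I)$ is one dimensional. It is spanned by the
class of the physical vector $|p\rangle$ with $p_{i\,i+1}=m_i$ for
$1\le i\le n-1$.
\end{stm}

\begin{pf}
For $n=2$ this is Theorem 4.2, so let $n\ge3$. All kernels and images involved
are spanned by basis vectors, and they can be read off from (\ref{Qp}),
(\ref{zeros}) and (\ref{Bcheck}).

Let $p\in P$. Then $|p\rangle\in Z$ if and only if $p_{i\,i+1}\le m_i$ for all
$i$. Also, $|p\rangle\in\check B^{m_0}\HH_I$ if and only if $p_{1n}+m_0<h$,
because $\check B$ vanishes on the wall. The first set of conditions implies
$p_{1n}+m_0\le h$, with equality only when $p_{i\,i+1}=m_i$ for all $i$.

Let $p\in P_0\cup\tilde P$. In the variables (\ref{nu}), the condition
$|p\rangle\in Z$ reads
\[
h-\nu_2\le m_1,\qquad \nu_i-\nu_{i+1}\le m_i\quad(2\le i\le n-2),\qquad
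\nu_1\le m_{n-1}-1 .
\]
The sum of these inequalities is $\nu_1+m_0<\nu_{n-1}$. Hence the weights
$p+v_1,\dots,p+m_0v_1$ all lie in $\tilde P$, where $s_1\ne0$, and $|p\rangle$
is a multiple of $\check B^{m_0}|p+m_0v_1\rangle$.
\end{pf}

In the $SU(2)$ theory there is a second step, in which gauge invariance is
absorbed into the BRS operator by adding ghost states. It rests on the
following general result (\cite{DT2}, Theorem 1 and Remark 1). Let $B$ be an
$N$-differential on $E$, with $N\ge2$, and let $E_I$ be a $B$-stable subspace.
Form the graded space $E^\bullet$ with $E$ in degree $0$ and $E/E_I$ in degrees
$1,\dots,N-1$. Let $d$ be the operator of degree one given by the projection
$E\to E/E_I$ and by the identity maps. Then $d+e^{2\pi i\deg/N}B$ is an
$N$-differential on $E^\bullet$ with the same cohomologies as $(E_I,B)$.

To apply this we need an $N$-differential on the whole eigenspace
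$\HH^N\subset\HH$ of $N(p)$, where $p$ is the left weight. Take
$\hat B=Q^n_n\,s_n(p)$. It annihilates the sectors in which some $\nu_j$ is
zero, and otherwise it lowers every $\nu_j$ by one. It therefore preserves
$\HH^N$. Since $\min_j\nu_j<N$, it satisfies $\hat B^N=0$ there. On $\HH_I$ its
powers have the same kernels and images as those of $B$. Theorem 4.2 thus has
the following consequence.

\begin{stm}{Corollary 4.4}For each $N\ge2$ form $(\HH^N)^\bullet$ from the
pair $\HH_I^N\subset\HH^N$, and equip it with the charge
$d+e^{2\pi i\deg/N}\hat B$. The direct sum of the generalized cohomologies of
these spaces is isomorphic to ${\mathfrak H}$.
\end{stm}

\section{Concluding remarks}

The picture found for $SU(2)$ persists in every rank once the chiral Fock space
is divided by the full kernel of its bilinear form. Exactly one unphysical
alcove survives. Together with the wall it forms acyclic chains for the charge
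$Q^n_n$, and what remains is the space of integrable weights.

We have worked with the Fock space obtained by specializing the generic one.
We have not shown that it is the largest module generated by a vacuum vector
subject to (\ref{aa1})--(\ref{det}) at $z=q$. The negative statements in
Propositions 2.3 and 3.1(b), namely infinite dimensionality and the failure of
the spread restriction, pass to any larger module. Diagonality, on the other
hand, is proved here only for $\F$ and its quotients.

The ghost extension of Corollary 4.4 is the minimal one. An interpretation in
terms of Hochschild cochains, like that given for $n=2$ in \cite{DT2}, is still
missing. It would also be useful to know which current algebra modules should
be attached to the sectors in $P_0\cup\tilde P$, and whether the two alcove
structure of Theorem 2.2 has an analogue for other simple groups.

\end{document}
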